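\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rk}{rank}
\newcommand{\fr}{\mathfrak}
\newcommand{\al}{\alpha}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Dimension-free estimates for compact homogeneous Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare an arbitrary invariant Einstein metric on a compact homogeneous space $G/K$ with the metric induced by the Killing form. The constants in our estimates depend neither on the space nor on its dimension. If $G$ is simple or $K$ is semisimple, the Einstein constants of any two invariant Einstein metrics of equal volume differ by at most an absolute factor. A compact simply connected homogeneous manifold with $b_2=0$ and $\Ric=(n-1)g$ has volume at least $c^n\vol(S^n)$ and diameter at least $c$, for an absolute constant $c>0$. In particular, these statements hold for all left-invariant Einstein metrics on all compact simply connected Lie groups.
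\end{abstract}

\maketitle

\section{Introduction}

Since the memoir of D'Atri and Ziller \cite{DZ}, left-invariant Einstein metrics on compact Lie groups have mostly been studied by prescribing a large isotropy group and solving the resulting algebraic system. In this way non-naturally reductive examples were found on most classical groups and on the exceptional ones, see \cite{AMS, CS}. Without such an ansatz very little is known. Even the classification on $S^3\times S^3$ was completed only recently \cite{GQ}.

The basic general result is due to B\"ohm, Wang and Ziller \cite{BWZ}: on a fixed compact homogeneous space, the invariant Einstein metrics of volume one form a compact set (see also \cite{Gr}). Its proof is by contradiction and gives no estimate. As the dimension grows, so do the number of solutions and the ratios of their coefficients, and one is led to the following question.

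\smallskip
\noindent{\bf Question.} {\it How far can an invariant Einstein metric be from the standard metric, when the homogeneous space is allowed to vary?}
\smallskip

In this paper we answer it for the volume and for the bulk of the coefficients. Let $G$ be a compact connected semisimple Lie group and let $B$ be the negative of its Killing form. Let $M=G/K$ have dimension $n$, and write $b$ for the dimension of the centre of $\fr k$. If $M$ is simply connected, then $b=b_2(M)$. For an invariant Einstein metric $g$ we denote by $\rho_1,\dots,\rho_n>0$ the eigenvalues of $\Ric_g$ with respect to $B$. These are the coefficients of $g$ when the Einstein constant is $1$. For example, if the standard metric $g_B$ is Einstein, its $\rho_i$ all have the same value in $[1/4,1/2]$, see \cite{WZ1}. We put $0\log0=0$.

\begin{theorem}\label{main}
There are absolute constants $C,\delta>0$ such that every invariant Einstein metric on every such space $G/K$ has the following properties.

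(a) $\rho_1\rho_2\cdots\rho_n\ge C^{-n}$.

(b) $\sum_i|\log\rho_i|\le C(n+b\log b)$, and $\#\{i:\rho_i\le t\}\le C(n+b\log b)\,t^{\delta}$ for all $t>0$.

(c) If $G$ is simple, then $b\log b\le n$ and $\rho_1+\dots+\rho_n\le Cn$.
\end{theorem}

No assumption is made on the isotropy representation, and $K$ may be trivial. Let $s(g)=\operatorname{scal}(g)\vol(g)^{2/n}$ be the normalized scalar curvature.

\begin{corol}\label{cor}
There is an absolute constant $c>0$ with the following properties.

(a) Every invariant Einstein metric on $G/K$ satisfies $s(g)\ge c\,s(g_B)$. If $G$ is simple or $\fr k$ is semisimple (or zero), then also $s(g)\le c^{-1}s(g_B)$. On these spaces, the Einstein constants of two invariant Einstein metrics of equal volume have ratio at most $c^{-2}$.

(b) Let $(M^n,g)$ be a compact simply connected homogeneous manifold with $b_2(M)=0$ and $\Ric=(n-1)g$. Then
\[
c^{\,n}\vol(S^n)\le\vol(M,g)\le\vol(S^n),\qquad c\le\operatorname{diam}(M,g)\le\pi .
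\]
\end{corol}

Products of $3$-spheres show that a loss exponential in $n$ is necessary in Corollary \ref{cor}(b). The volume bound fails without the hypothesis on $b_2$, already for the Aloff--Wallach spaces \cite{Wa}. Moreover, the individual $\rho_i$ have no absolute lower bound, since three eigenvalues of Jensen's metric \cite{Jen} on $S^{4m+3}={\rm Sp}_{m+1}/{\rm Sp}_m$ are of order $1/m$.

The closest earlier estimates, apart from \cite{BWZ}, are the following. The gap theorem of B\"ohm, Lafuente and Simon \cite{BLS} bounds the curvature in a fixed dimension. Krishnan, Wolff and Zarei \cite{KWZ} obtain uniform bounds for Einstein metrics of submersion type on torus bundles over a fixed base. Fang \cite{Fang} proves explicit a priori bounds for a family of symmetric tensor product quotients. In all these results the constants depend on the dimension.

The proof has three steps. In Section \ref{entropy} we sum the Einstein equations against a logarithmic weight. This shows that the eigenvectors with small eigenvalue almost commute, with an error controlled by $\sum\log_+\rho_i$. In Sections \ref{algebra} and \ref{small} we show that there are few such eigenvectors. For simple ideals of large dimension this follows from the spectrum of a Casimir operator. For the other ideals we replace an almost abelian subspace by an exact coweight, on which we test the Einstein equation. In Section \ref{large} we bound $\sum\log_+\rho_i$ by Bishop's inequality.

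We do not classify Einstein metrics, nor do we decide any finiteness question for them. We also do not know whether the term $b\log b$ can be omitted. It arises only in Lemma \ref{bishop}. The constants have not been optimized.

\section{The Ricci tensor and the Killing form}\label{prel}

From now on $C$ and $c$ denote positive absolute constants which may change from line to line. The numbers $\rho_i$ do not change if we pass to a finite cover or discard ideals of $\fr g$ contained in $\fr k$. So we assume that $G$ is simply connected, that $K$ is connected, and that $\fr k$ contains no non-zero ideal of $\fr g$.

We write $\langle\ ,\ \rangle=B$ and $\fr g=\fr k\oplus\fr m$ with $\fr m=\fr k^\perp$. Norms of vectors refer to $B$, and $\|\cdot\|$ is the Hilbert--Schmidt norm. Let $g=\langle P\,\cdot,\cdot\rangle$ be an invariant Einstein metric, normalized by
\[
\Ric=\tfrac14\,g .
\]
The operator $P$ commutes with $\ad\fr k$. Let $e_1,\dots,e_n$ be any $B$-orthonormal eigenbasis of $P$, with eigenvalues $x_i=4\rho_i$. For a function $f$ on $(0,\infty)$ we extend $f(P)$ by zero on $\fr k$. With $\{z\}$ an orthonormal basis of $\fr k$, set
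\[
A_{ijk}=\langle[e_i,e_j],e_k\rangle^2,\qquad c_i=\sum_z|[z,e_i]|^2=\sum_j|[e_i,e_j]_{\fr k}|^2 .
\]
The numbers $A_{ijk}$ are symmetric in all indices, and
\begin{equation}\label{sum}
\sum_{j,k}A_{ijk}=1-2c_i .
\end{equation}
For $Y\in\fr g$ we define the quadratic form
\[
\cA(Y)=\sum_{j,k}\frac{\langle Y,[e_j,e_k]\rangle^2}{x_jx_k}=\|P^{-1/2}(\ad Y)P^{-1/2}\|^2 .
\]

\begin{lemma}\label{ric}
(a) For every $i$ we have $\displaystyle x_i=4c_i+\sum_{j,k}A_{ijk}\frac{x_i^2-(x_j-x_k)^2}{x_jx_k}$.

(b) If $Z\in\fr m$ commutes with $\fr k$, then $\cA(Z)\ge\langle P^{-1}Z,Z\rangle$.

(c) Put $\cD(f)=\sum_i x_i^{-1}\|[\ad e_i,f(P)]\|^2$. Then
\[
\cD(f)=\frac13\sum_{i,j,k}A_{ijk}D_f(x_i,x_j,x_k)+2\sum_i\frac{c_if(x_i)^2}{x_i},
\]
where $D_f(x,y,z)$ is the cyclic sum of $(f(y)-f(z))^2/x$.
\end{lemma}

\begin{proof}
For $X\in\fr m$, the formula \cite[7.38]{Bes} for the Ricci tensor reads
\[
4\Ric(X,X)=\cA(PX)-\sum_{j,k}\langle X,[e_j,e_k]\rangle^2\frac{(x_j-x_k)^2}{x_jx_k}+4\sum_z|[z,X]|^2 .
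\]
The left side is $\langle PX,X\rangle$. Taking $X=e_i$ gives (a), and taking $X=P^{-1}Z$ gives (b). For (c), compute the matrix entries of the commutator, using that $[\fr k,e_i]$ lies in the $x_i$-eigenspace.
\end{proof}

We write $\log_\pm x=\max(\pm\log x,0)$ and
\[
L_\pm=\sum_i\log_\pm x_i,\qquad \Lambda=n+L_+ .
\]

\section{A weighted sum of the Einstein equations}\label{entropy}

\subsection{An inequality in three variables}
For a function $\psi$, let $T_\psi(x,y,z)$ be the cyclic sum of $\psi(x)\big(x^2-(y-z)^2\big)/(xyz)$. Multiplying Lemma \ref{ric}(a) by $\psi(x_i)/x_i$ and summing over $i$, we obtain
\begin{equation}\label{weighted}
\sum_i\psi(x_i)=4\sum_i\frac{c_i\psi(x_i)}{x_i}+\frac13\sum_{i,j,k}A_{ijk}T_\psi(x_i,x_j,x_k).
\end{equation}
The functions $T_\psi$ and $D_f$ are symmetric. We always order their arguments as $0<x\le y\le z$, and we set
\[
r=\frac zy,\qquad E=\frac{(z-y)^2}{xyz}\le\frac rx .
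\]
We have $z^2-(y-x)^2\ge z^2-y^2$, $y^2-(z-x)^2\ge y^2-z^2$ and $x^2-(z-y)^2\ge-(z-y)^2$. So for $\psi\ge0$,
\begin{equation}\label{basic}
xyz\,T_\psi\ge(z^2-y^2)\big(\psi(z)-\psi(y)\big)-(z-y)^2\psi(x).
\end{equation}

\begin{lemma}\label{triangle}
Let $\psi(x)=x^{1/3}$ for $x\le1$ and $\psi(x)=1+\frac13\log x$ for $x\ge1$, and put $T=T_\psi$. Then $T\ge-C$. If $y\le1/27$, then
\[
T\ge c\,\min(z,1)^{1/3}\Big(\frac1y+E\Big).
\]
\end{lemma}

\begin{proof}
\noindent{\bf Case $z\le1$.} We first show that $T\ge z^{1/3}/(3y)$. By homogeneity we may take $z=1$. With $w=1-x-y$ we have
\[
xy\,T=(w+2y)\big(w+2x-wy^{1/3}\big)-w(w+2x)x^{1/3},
\]
where $x\le w+2x\le1\le w+2y$. If $w\le0$, this is at least $x$. If $w>0$, we use $y^{1/3}\le1-(w+x)/3$ and $x^{1/3}\le(1+4x)/3$ to get
\[
xy\,T\ge2x+\tfrac13w(w+x)-\tfrac13w(w+2x)(1+4x)=2x-\tfrac13wx-\tfrac43xw(w+2x)\ge\tfrac x3 .
\]
This proves the claim. If $x\ge z/64$, then $E\le64/y$ and we are done. If $x\le z/64$, then \eqref{basic} and $z^{1/3}-y^{1/3}\ge(z-y)/(3z^{2/3})$ give $T\ge E(z^{1/3}/3-x^{1/3})\ge Ez^{1/3}/12$.

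\smallskip
\noindent{\bf Case $z>1$, $y\le1/27$.} Here \eqref{basic} gives $T\ge E(\psi(z)-\psi(y)-\psi(x))\ge E/3$, and $E\ge1/y$.

\smallskip
\noindent{\bf Case $z>1$, $y>1/27$.} Note that $(z+y)\log r\ge(z-y)\max(2,\log r)$. If $x\le1$, we use $\psi(z)-\psi(y)\ge\frac19\log r$ and obtain
\[
T\ge E\big(\tfrac19\max(2,\log r)-x^{1/3}\big).
\]
This can be negative only if $x>(2/9)^3$ and $\log r<9$, and then $E\le C$. If $x\ge1$, then $T\ge E(\frac13\log(r/x)-1)$. Since $E\le r/x$, this is also bounded below.
\end{proof}

\subsection{The brackets of the small eigenvectors}
For $t>0$ consider the cut-off function
\[
\chi_t(x)=\min\big(1,\max(0,2-|\log(x/t)|)\big).
\]
It equals $1$ on $[t/e,et]$ and vanishes outside $(t/e^2,e^2t)$.

\begin{prop}\label{brackets}
(a) For $t\le1/27$ we have
\[
\sum_{x_i,x_j\le t}|[e_i,e_j]|^2+\sum_{x_i\le t}c_i\le C\Lambda t^{2/3}.
\]

(b) For $t\le1/(27e^2)$ we have $\cD(\chi_t)\le C\Lambda t^{-1/3}$.
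\end{prop}

\begin{proof}
With $\psi$ as in Lemma \ref{triangle}, the left side of \eqref{weighted} is at most $\Lambda$. Also $\sum A_{ijk}\le n$ by \eqref{sum}. Hence
\begin{equation}\label{key}
\sum_{x_i\le1}c_ix_i^{-2/3}+\sum_{y\le1/27}A_{ijk}\min(z,1)^{1/3}\Big(\frac1y+E\Big)\le C\Lambda ,
\end{equation}
where $(x,y,z)$ is the increasing rearrangement of $(x_i,x_j,x_k)$.

If $x_i,x_j\le t$, then $y\le t$ and $\min(z,1)^{1/3}/y\ge t^{-2/3}$. Since $|[e_i,e_j]|^2=\sum_kA_{ijk}+|[e_i,e_j]_{\fr k}|^2$, part (a) follows.

For (b) we use Lemma \ref{ric}(c). Its last sum involves only $x_i\in(t/e^2,e^2t)$, so it is at most $C\Lambda t^{-1/3}$ by \eqref{key}. A triple with $y>1/27$ has $D_{\chi_t}\le2/y\le54$. For any triple we have
\[
(\chi_t(z)-\chi_t(y))^2\le(\log r)^2\le\frac{(z-y)^2}{yz},
\]
so that $D_{\chi_t}\le E+2/y$. Finally, $D_{\chi_t}=0$ unless $z\ge t/e^2$. Now \eqref{key} gives (b).
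\end{proof}

\section{Almost abelian subspaces of a compact Lie algebra}\label{algebra}

This section does not use the Einstein equation. For symmetric operators $Q=\sum q_j\,v_j\otimes v_j$ and $Q'=\sum q'_l\,v'_l\otimes v'_l$ on a compact semisimple Lie algebra, put
\[
\{Q,Q'\}=\sum_{j,l}q_jq'_l\,|[v_j,v'_l]|^2=\tr\big(Q\,\Phi(Q')\big),\qquad\Phi(Q')=-\sum_v(\ad v)Q'(\ad v),
\]
where $v$ runs through an orthonormal basis. This form is non-negative on positive semidefinite operators, and $\{Q,\Id\}=\tr Q$.

Let $\fr g=\bigoplus_a\fr g_a$ be the decomposition into simple ideals, and let $m_a=\dim\fr g_a$. We denote by $Q_a$ the compression of $Q$ to $\fr g_a$. Then $\{Q,Q'\}=\sum_a\{Q_a,Q'_a\}$.

\subsection{Ideals of large dimension}
Consider a simple Lie algebra of dimension $m$ and dual Coxeter number $h$. The Casimir operator on its symmetric square is $2-2\Phi$, and its eigenvalues are given by Vogel's parameters (see \cite{LM}, and \cite{MV} for the values). That is, every eigenvalue of $2h\Phi$ on traceless symmetric operators occurs in Table 1.

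\begin{center}
{\small{\bf Table 1.} The possible eigenvalues of $2h\Phi$ other than $-2$.}

\smallskip
{\small
\begin{tabular}{c|c|c|c|c|c|c|c|c}
 & $\fr{su}_p$ & $\fr{so}_p$ & $\fr{sp}_p$ & $\fr g_2$ & $\fr f_4$ & $\fr e_6$ & $\fr e_7$ & $\fr e_8$\\ \hline
$h$ & $p$ & $p-2$ & $p+1$ & $4$ & $9$ & $12$ & $18$ & $30$\\
 & $2,\ p$ & $4,\ p-4$ & $1,\ p+2$ & $\frac83,\ \frac{10}3$ & $5,\ 6$ & $6,\ 8$ & $8,\ 12$ & $12,\ 20$
\end{tabular}}
\end{center}

\smallskip
We need only the following consequences. On traceless symmetric operators,
\begin{equation}\label{vogel}
-\frac1h\le\Phi\le\vartheta:=\frac12+\frac1{2h}\le\frac34 .
\end{equation}
Moreover, $m\le2h^2$.

\begin{lemma}\label{big}
Let $\fr l\subset\fr g$ be a subalgebra containing no $\fr g_a$, let $\Pi$ be the orthogonal projection onto $\fr l^\perp$, and let $0\le Q\le\Pi$. Put
\[
\nu_a=\tr\Pi_a,\quad d_a=\tr Q_a,\quad\eta_a=\{Q_a,Q_a\},\quad\gamma_a=\{Q_a,\Id-\Pi_a\}.
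\]
Then $\nu_a\ge\frac12\sqrt{m_a}$ and
\[
d_a\le C\big(\nu_am_a^{-1/4}+\nu_a^{2/3}\eta_a^{1/3}+\gamma_a\big).
\]
\end{lemma}

\begin{proof}
Let $\fr l_a$ be the projection of $\fr l$ to $\fr g_a$. We omit the index $a$ from $m,\nu,d,\eta,\gamma$. The operator $\Id-\Pi_a$ is supported on $\fr l_a$ and commutes with $\ad\fr l_a$. Hence $\Pi_a=\Pi'+R$, where $\Pi'$ is the projection onto $\fr l_a^\perp\subset\fr g_a$, and $R$ is an operator on $\fr l_a$ with $0\le R\le\Id$ whose eigenspaces are ideals.

If $\fr l_a$ has codimension $q>0$, it acts faithfully on $\fr l_a^\perp$. So $m\le q(q+1)/2$ and $\nu\ge q\ge\sqrt m$. If $\fr l_a=\fr g_a$, then a simple ideal of $\fr l$ projects isomorphically onto $\fr g_a$ and injectively into another $\fr g_{a'}$. On this ideal $B$ is at least twice the pull-back of $B|_{\fr g_a}$, so $\nu\ge m/2$. This proves the first assertion.

Next we show that
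\begin{equation}\label{half}
\{\Pi_a,\Pi_a\}\ge\tfrac12\tr\Pi_a^2 .
\end{equation}
By \eqref{sum} for the pair $(\fr g_a,\fr l_a)$ we have $\{\Pi',\Pi'\}\ge\frac12\tr\Pi'$. Let $z_j$ be an orthonormal eigenbasis of $R$ with eigenvalues $r_j$, and let $\kappa_j=\sum_l|[z_j,z_l]|^2\le1$. Then
\[
2\{\Pi',R\}+\{R,R\}=\sum_j\big(2r_j(1-\kappa_j)+r_j^2\kappa_j\big)\ge\tr R^2,
\]
and \eqref{half} follows.

By \eqref{vogel}, the bilinear form
\[
S(X,Y)=\vartheta\tr(XY)+\frac{\tr X\tr Y}m-\{X,Y\}
\]
on symmetric operators of $\fr g_a$ is positive semidefinite. By \eqref{half} and the first assertion, $S(\Pi_a,\Pi_a)\le\nu/(2h)+\nu^2/m\le3\nu^2/m$. Also $S(Q_a,Q_a)\le2d$, and $-S(\Pi_a,Q_a)\ge d/4-\gamma-\nu^2/m$ because $d\le\nu$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{d1}
d\le C\big(\gamma+\nu^2/m\big).
\end{equation}
The lower bound in \eqref{vogel} gives $\eta\ge d^2/m-d/h$, so that
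\begin{equation}\label{d2}
d\le\sqrt{2m}+\sqrt{m\eta}.
\end{equation}
By \eqref{d1}, either $d\le C\gamma$ or $d\le C\nu^2/m$. In the second case \eqref{d2} gives $d^2\le C\nu^2m^{-1/2}$ or $d^3\le C\nu^2\eta$.
\end{proof}

\subsection{Ideals of small dimension}
The first term in Lemma \ref{big} is not small when $m_a$ is bounded, because a Cartan subalgebra then fills a definite part of $\fr g_a$. In this case we find an exact coweight which is almost fixed by everything that almost preserves $Q$.

\begin{lemma}\label{coweight}
Let $\fr s$ be a compact simple Lie algebra of dimension $m$. Let $0\le Q\le\Id$ be an operator on $\fr s$ with $\tr Q=d>0$ and $\{Q,Q\}\le d^2/(6m^8)$. Then there is $w\in\fr s$ with $|w|\le1$ such that

(a) $\langle Qw,w\rangle\ge d/m^4$;

(b) the non-zero eigenvalues of $\ad w$ have modulus at least $1/(6m^2)$;

(c) $|[Y,w]|\le(6m^4/d)\,\|[\ad Y,Q]\|$ for all $Y\in\fr s$.
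\end{lemma}

\begin{proof}
Fix a Cartan subalgebra with real-valued simple roots $\al_1,\dots,\al_\ell$. Let $W_1,\dots,W_\ell$ be the dual basis, and put $H_0=\sum W_p$. Recall that $\langle X,Y\rangle=\sum_\al\al(X)\al(Y)$ on the Cartan subalgebra, and that the $\al(W_p)$ are integers of modulus at most $6$. It follows that $2\le|W_p|^2\le\langle H_0,W_p\rangle\le6m^2$ and $|H_0|^2\le m^3$. Thus the vectors $w_p=W_p/\langle H_0,W_p\rangle$ satisfy (b), and
\[
m^{-3}\le|w_p|^2\le1,\qquad|\al(w_p)|\le3 .
\]

Let $\mathcal O$ be the union of the adjoint orbits of $w_1,\dots,w_\ell$. Choose $w\in\mathcal O$ maximizing $\Psi=\langle Qw,w\rangle$. Averaging over an orbit gives $\Psi\ge d/m^4$, which is (a).

Put $V=Qw$. By the Cauchy--Schwarz inequality, $\langle V,w'\rangle\le\Psi$ for all $w'\in\mathcal O$. In particular $w$ maximizes $\langle V,\cdot\rangle$ on its orbit. So $V$ and $w$ commute and lie in a common closed Weyl chamber. After conjugation we may assume that $V$ is dominant and $w=w_p$. Write $\Psi H_0-V=\sum_qb_q\al_q$, identifying roots with vectors. Then
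\[
b_q=\langle H_0,W_q\rangle\big(\Psi-\langle V,w_q\rangle\big)\ge0,\qquad b_p=0 .
\]
Since $\langle\al_p,\al_q\rangle\le0$ for $q\ne p$, we obtain $\al_p(V)\ge\Psi$. Therefore
\begin{equation}\label{gap}
\al(V)\ge\Psi\quad\text{for every positive root $\al$ with }\al(w)\ne0 .
\end{equation}

Let $\xi=[Y,w]$, and let $Y_\al$ be the components of $Y$ in the root planes. By \eqref{gap},
\[
\langle[Y,V],\xi\rangle=\sum_{\al>0}\al(V)\al(w)|Y_\al|^2\ge\tfrac13\Psi|\xi|^2 .
\]
Write $Q=\sum q_jv_j\otimes v_j$ with $q_j\ge0$. Again by \eqref{gap}, the projection of $v_j$ to the image of $\ad w$ has norm at most $|[V,v_j]|/\Psi$. Since $V=\sum_l q_l\langle v_l,w\rangle v_l$, we also have $|[V,v_j]|^2\le\Psi\sum_lq_l|[v_l,v_j]|^2$. Hence
\[
\langle Q\xi,\xi\rangle\le\Psi^{-1}\{Q,Q\}\,|\xi|^2\le\tfrac16\Psi|\xi|^2 .
\]
As $[\ad Y,Q]w=[Y,V]-Q\xi$, we conclude that $\langle[\ad Y,Q]w,\xi\rangle\ge\frac16\Psi|\xi|^2$. This gives (c).
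\end{proof}

\subsection{Summing over the ideals}
Let $N\ge1$. We call an ideal $\fr g_a$ {\it good} for $Q$ if
\[
m_a\le N,\qquad\tr Q_a\ge1/N,\qquad\{Q_a,Q_a\}\le N^{-10}/6 .
\]
For a good ideal, Lemma \ref{coweight} applied to $Q_a$ yields a vector $w_a\in\fr g_a$.

\begin{prop}\label{count}
Let $\fr l$ be an ideal of $\fr k$ and let $\Pi$ be the projection onto $\fr l^\perp$. Let $0\le Q\le\Pi$ commute with $\ad\fr k$. Assume that, for some number $\Lambda'$,
\[
\tr\Pi\le\Lambda',\qquad\{Q,Q\}+\{Q,\Id-\Pi\}\le\Lambda'N^{-12}.
\]
If $p$ is the number of good ideals, then
\[
\tr Q\le C\Lambda'N^{-1/4}+Np .
\]
Every $w_a$ commutes with $\fr k$. In particular, $p=0$ if $Q$ vanishes on the centralizer of $\fr k$ in $\fr g$.
\end{prop}

\begin{proof}
By Lemma \ref{big} and H\"older's inequality, the ideals with $m_a>N$ contribute at most $C\Lambda'N^{-1/4}$ to $\tr Q$. By the same lemma there are at most $2\Lambda'$ ideals altogether. So those with $\tr Q_a<1/N$ contribute at most $2\Lambda'/N$.

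Each remaining ideal contributes at most $N$. At most $6N^{10}\{Q,Q\}\le6\Lambda'N^{-2}$ of them are not good. This proves the inequality. The last two statements follow from parts (c) and (a) of Lemma \ref{coweight}.
\end{proof}

\section{The small eigenvalues of an Einstein metric}\label{small}

\begin{prop}\label{tail}
Let $\delta=1/4800$. Then $\#\{i:x_i\le t\}\le C\Lambda t^\delta$ for all $t>0$. Consequently,
\begin{equation}\label{Lminus}
L_-\le Cn+\tfrac14L_+ .
\end{equation}
\end{prop}

\begin{proof}
Since $\Lambda\ge n$, we may assume that $t$ is smaller than a suitable absolute constant. We apply Proposition \ref{count} with $\fr l=\fr k$ and $\Lambda'=C\Lambda$. Its hypotheses are provided by Proposition \ref{brackets}(a).

\smallskip
\noindent{\bf Step 1. Non-trivial modules.} Let $d'(t)$ be the total dimension of the non-trivial irreducible $\fr k$-modules in the eigenspaces with $x_i\le t$. Take for $Q$ the projection onto their sum, and take $N=t^{-1/18}$. There are no good ideals, so
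\begin{equation}\label{nontrivial}
d'(t)\le C\Lambda t^{1/72}.
\end{equation}

\noindent{\bf Step 2. Test vectors.} Now take $Q=\chi_t(P)$ and $N=t^{-1/1200}$. Then
\begin{equation}\label{trQ}
\tr Q\le C\Lambda t^\delta+Np,
\end{equation}
and we have to estimate the number $p$ of good ideals. Put
\[
\cD_a=\sum_ix_i^{-1}\big\|[\ad e_i|_{\fr g_a},Q_a]\big\|^2 .
\]
By Proposition \ref{brackets}(b), $\sum_a\cD_a\le\cD(\chi_t)\le C\Lambda t^{-1/3}$. So at most $C\Lambda t^{1/15}$ ideals have $\cD_a>t^{-2/5}$. We discard them, and we let $p'$ be the number of remaining good ideals.

For such an ideal, Lemma \ref{coweight}(c) gives
\[
\|(\ad w_a)P^{-1/2}\|^2=\sum_ix_i^{-1}|[e_i,w_a]|^2\le36N^{10}t^{-2/5}.
\]
By Lemma \ref{coweight}(b) we can write $\ad w_a=(\ad w_a)J(\ad w_a)$, where $J$ has operator norm at most $6N^2$. Therefore
\[
\cA(w_a)^{1/2}\le6N^2\,\|(\ad w_a)P^{-1/2}\|^2\le CN^{12}t^{-2/5}.
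\]
Moreover, $N^{-5}\le\langle Qw_a,w_a\rangle\le|w_a|^2\le1$. Let $\mathcal W$ be the span of these $p'$ orthogonal vectors. We have shown that the quadratic forms $Q$ and $\cA$ satisfy
\begin{equation}\label{traces}
\tr_{\mathcal W}Q\ge p'N^{-5},\qquad\tr_{\mathcal W}\cA\le Cp'N^{29}t^{-4/5}.
\end{equation}

\noindent{\bf Step 3. The Einstein equation.} Every $w\in\mathcal W$ commutes with $\fr k$. Hence so do its components $w_{\fr m}$ and $w_{\fr k}$, and $w_{\fr k}$ lies in the centre of $\fr k$. Let $\mathcal W_0\subset\mathcal W$ consist of those $w$ for which $\ad w_{\fr k}$ vanishes on all eigenspaces with $x_i\le t^{2/5}$. The centre of $\fr k$ acts on the sum of these eigenspaces through at most $d'(t^{2/5})$ non-zero weights. So $\mathcal W_0$ has codimension at most $d'(t^{2/5})$ in $\mathcal W$.

Let $w\in\mathcal W_0$. Since $\ad w_{\fr k}$ preserves the eigenspaces of $P$, we have $\cA(w_{\fr k})\le t^{-4/5}|w|^2$. As $Q\le e^2t\,P^{-1}$, Lemma \ref{ric}(b) gives
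\[
\langle Qw,w\rangle\le e^2t\,\cA(w_{\fr m})\le2e^2t\,\big(\cA(w)+t^{-4/5}|w|^2\big).
\]
We take the trace over $\mathcal W_0$ and use \eqref{traces} together with $Q\le\Id$. This yields
\[
p'N^{-5}-d'(t^{2/5})\le Cp'N^{29}t^{1/5}.
\]
For small $t$ the right side is at most $\frac12p'N^{-5}$. By \eqref{nontrivial}, it follows that $p'\le C\Lambda N^5t^{1/180}$. Then \eqref{trQ} gives
\[
\#\{i:t/e\le x_i\le et\}\le\tr Q\le C\Lambda\big(t^\delta+Nt^{1/15}+N^6t^{1/180}\big)\le C\Lambda t^\delta .
\]
Summing over $t,t/e,t/e^2,\dots$ proves the first assertion. Finally,
\[
L_-\le\int_0^1\min(n,C\Lambda t^\delta)\frac{dt}t\le Cn\Big(1+\log\frac\Lambda n\Big)\le Cn+\frac14L_+ .\qedhere
\]
\end{proof}

\section{The large eigenvalues and the proof of the main results}\label{large}

Let $K_s$ be the semisimple part of $K$. Then $\widetilde M=G/K_s$ is simply connected, and it is a principal bundle over $M$ whose group is a torus of dimension $b$.

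\subsection{The volume of the standard metric}

\begin{lemma}\label{volB}
We have $b\le n/2$ and $\vol(\widetilde M,g_B)\ge e^{-Cn}$.
\end{lemma}

\begin{proof}
Let $H$ be a simply connected compact simple group, and let $B_H$ be the negative of its Killing form. We claim that
\begin{equation}\label{mac}
\big|\log\vol(H,B_H)-c_0\dim H\big|\le C\rk H,\qquad c_0=\tfrac12\log(4\pi e)+\tfrac14 .
\end{equation}
This can be read from Macdonald's formula \cite{Mac}, but here is a direct argument. We may assume that $H=H_p$ belongs to one of the series ${\rm Spin}_p$, ${\rm SU}_p$, ${\rm Sp}_p$, with $p$ large. Then $H_p/H_{p-1}=S^d$ with $d=\beta p-1$ and $\beta=1,2,4$. The metric induced on this sphere by $B_{H_p}$ is round, of squared radius $2d+O(1)$, up to a bounded rescaling of at most three directions. By Stirling's formula its volume is $(4\pi e)^{d/2}e^{O(1)}$. On $H_{p-1}$ we have $B_{H_p}=(1+p^{-1}+O(p^{-2}))B_{H_{p-1}}$, which multiplies the volume by $e^{d/4+O(1)}$. So \eqref{mac} follows by induction.

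Let $\fr k_j$ be the simple ideals of $\fr k$. Write $d_j=\dim\fr k_j$ and $B_{\fr k_j}=\kappa_jB|_{\fr k_j}$, where $0<\kappa_j\le1$. By \eqref{sum},
\begin{equation}\label{kappa}
b+\sum_jd_j(1-\kappa_j)=\sum_ic_i\le\frac n2 .
\end{equation}
Let $\fr l$ be the sum of the $\fr k_j$ with $\kappa_j>1/2$. By \eqref{kappa}, $\dim\fr l^\perp\le2n$. For $t\le1/2$, let $Q$ be the projection onto the sum of the $\fr k_j$ with $\kappa_j\le t$. This sum commutes with $\fr l$, and $\{Q,Q\}\le2nt$. Moreover $Q$ vanishes on the centralizer of $\fr k$. So Proposition \ref{count} with $N=t^{-1/12}$ gives
\[
\sum_{\kappa_j\le t}d_j\le Cn\,t^{1/48}.
\]
Together with \eqref{kappa}, this shows that $\sum_jd_j\log(1/\kappa_j)\le Cn$.

By the first assertion of Lemma \ref{big}, $\rk K\le\rk G\le\sum_a\sqrt{m_a}\le2n$. Applying \eqref{mac} to the simple factors of $G$ and of the universal cover of $K_s$, we obtain
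\[
\log\vol(G,B)\ge c_0\dim G-Cn,\qquad\log\vol(K_s,B)\le c_0\dim K_s+Cn .
\]
The lemma follows by subtraction.
\end{proof}

\subsection{Bishop's inequality on the torus bundle}
The volume of $(M,g_B)$ has no lower bound in terms of $n$ when $b>0$. For this reason we lift $g$ to $\widetilde M$, by the usual construction with harmonic curvature forms (cf. \cite{WZ2} and \cite[Ch.~9]{Bes}).

\begin{lemma}\label{bishop}
We have $L_+\le2L_-+Cn+2b\log b$.
\end{lemma}

\begin{proof}
Let $\fr z$ be the centre of $\fr k$. Assume that $b>0$; for $b=0$ one simply omits the vertical terms below.

For $Z\in\fr z$, the $Z$-component of the curvature of the canonical connection on $\widetilde M\to M$ is the $2$-form $-\langle Z,[\cdot,\cdot]\rangle$. Its squared tensor norm with respect to $g$ is $\cA(Z)$. Harmonic forms on $M$ are $G$-invariant, so there is an invariant connection whose curvature components $\omega_Z$ are the harmonic parts of these forms. Then $|\omega_Z|^2\le\cA(Z)$. Since $\widetilde M$ is simply connected, $\omega_Z\ne0$ for $Z\ne0$.

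Choose the metric $\sigma$ on the fibre so that the curvature components $\omega_1,\dots,\omega_b$ in a $\sigma$-orthonormal frame are orthogonal and satisfy $|\omega_j|^2=1/(4b)$. Taking determinants with respect to $B$, we get
\begin{equation}\label{sigma}
\det\sigma\ge(4b)^{-b}/\det(\cA|_{\fr z}).
\end{equation}
Decompose the eigenspaces of $P$ into weight planes of $\fr z$ and a trivial part. Let $\al_q$ be the weight and $x_q$ the eigenvalue on the $q$-th plane. Then $\cA(Z)=\sum_q2\al_q(Z)^2x_q^{-2}$ and $|Z|^2=\sum_q2\al_q(Z)^2$. The Cauchy--Binet formula gives
\begin{equation}\label{detA}
\log\det(\cA|_{\fr z})\le L_- .
\end{equation}

Let $\tilde g$ be the connection metric on $\widetilde M$ defined by $g$ and $\sigma$. Its mixed Ricci curvature vanishes, because the $\omega_j$ are harmonic. For a vector $v$ with horizontal part $X$ and vertical part $V$ we have
\[
\Ric_{\tilde g}(v,v)=\frac14|X|^2-\frac12\sum_j|\iota_X\omega_j|^2+\frac{|V|^2}{16b}\ \ge\ \mu(v):=\frac{|X|^2}8+\frac{|V|^2}{16b},
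\]
with norms taken in $\tilde g$. The torus acts isometrically, so $\mu(\gamma')$ is constant along every geodesic $\gamma$.

Put $q=n+b-1$ and $s=(\mu(v)/q)^{1/2}$. By Bishop's comparison along the geodesic with initial velocity $v$, the Jacobian of the exponential map at $v$ is at most $(\sin s/s)^q\le e^{-\mu(v)/6}$, as long as $v$ lies before the cut locus. Hence
\[
\Big(\det\sigma\prod_ix_i\Big)^{1/2}\vol(\widetilde M,g_B)=\vol(\widetilde M,\tilde g)\le\int e^{-\mu(v)/6}dv=(48\pi)^{n/2}(96\pi b)^{b/2}.
\]
With \eqref{sigma}, \eqref{detA} and Lemma \ref{volB}, this gives $L_+-L_-\le L_-+Cn+2b\log b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
By \eqref{Lminus}, $\sum_i\log x_i=L_+-L_-\ge-Cn$, which is (a). Inserting \eqref{Lminus} into Lemma \ref{bishop}, we get $L_+\le C(n+b\log b)$. The same bound then holds for $L_-$ and for $\Lambda$. Now (b) follows from Proposition \ref{tail}.
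\end{proof}

\subsection{The case of a simple group}

\begin{lemma}\label{sqrt}
For $\psi(x)=x$ and $f(x)=\sqrt x$ we have $D_f\le\frac15T_\psi+600$.
\end{lemma}

\begin{proof}
By \eqref{basic}, $T_\psi\ge E(z+y-x)\ge0$. Also $D_f\le3z/x$. If $r\ge100$, then $T_\psi\ge Ez\ge98z/x$. If $r\le100$ and $x\ge y/2$, then $D_f\le600$. In the remaining case $r\le100$, $x\le y/2$, we have
\[
D_f\le\frac{(z-y)^2}{4x\sqrt{yz}}+101,\qquad T_\psi\ge\Big(4\sqrt r+\frac2{\sqrt r}\Big)\frac{(z-y)^2}{4x\sqrt{yz}},
\]
and $4\sqrt r+2/\sqrt r\ge6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $G$ be simple. The centralizer of the centre of $\fr k$ contains $\fr k$, and it is the isotropy algebra of a flag manifold with at least $b$ painted simple roots. The paths in the Dynkin diagram between two painted vertices, possibly equal, give at least $b(b+1)/2$ complementary positive roots. So $b(b+1)\le n$, and in particular $b\log b\le n$. By part (b), $L_+\le Cn$.

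Let $f(x)=\sqrt x$ and $\Sigma=\sum_ix_i$. Consider the operator-valued function
\[
F(aK)=\Ad(a)f(P)\Ad(a)^{-1}
\]
on $M$. It satisfies $\|F\|^2=\Sigma$ and $\|dF\|^2=\cD(f)$ at every point. By Schur's lemma its mean value is $(\sum_i\sqrt{x_i}/\dim G)\Id$. By Lichnerowicz's theorem, the first eigenvalue of the Laplacian is at least $1/4$. Hence
\[
\Sigma-\frac{(\sum_i\sqrt{x_i})^2}{\dim G}\le4\cD(f)\le\frac45\Sigma+Cn ,
\]
where we used Lemma \ref{ric}(c), Lemma \ref{sqrt} and \eqref{weighted}. Since $\dim G\ge n$, it follows that $\Sigma\le5(\sum_i\sqrt{x_i})^2/n+Cn$.

As $L_+\le Cn$, there is an absolute constant $C_1$ such that at most $n/20$ of the $x_i$ exceed $C_1$. Then $(\sum_i\sqrt{x_i})^2\le2C_1n^2+n\Sigma/10$. We conclude that $\Sigma\le\frac12\Sigma+Cn$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $\operatorname{scal}(g)=n/4$ and $\operatorname{scal}(g_B)=\sum_i(\frac14+\frac12c_i)\in[n/4,n/2]$. So $s(g)/s(g_B)$ lies between $\frac12(\prod x_i)^{1/n}$ and $(\prod x_i)^{1/n}$. Part (a) now follows from Theorem \ref{main}.

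In (b), the semisimple part of the isometry group is transitive because $M$ is simply connected. So $M=G/K$ as in Section \ref{prel}, with $b=b_2(M)=0$ and $M=\widetilde M$. By Theorem \ref{main}(a) and Lemma \ref{volB}, the volume is at least $e^{-Cn}$ when $\Ric=g/4$. When $\Ric=(n-1)g$, it is therefore at least $(c/\sqrt n)^n$, whereas $\vol(S^n)\le(C/\sqrt n)^n$. Bishop's inequality also gives $\vol(M,g)\le\operatorname{diam}(M,g)^n\vol(S^n)$, which yields the lower bound for the diameter. The upper bounds are the theorems of Bishop and Myers.
\end{proof}

\end{document}
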